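\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\nat}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A Short Proof of the Spectral Index Theorem\\
for Asymptotic $\ell_1$ Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a Banach space $X$ with a basis, $\ddot\delta_\alpha(X)$ is the best
lower $\ell_1$ estimate on $\cS_\alpha$-admissible blocks that can be
reached by renorming and passing to a block basis. Odell,
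Tomczak-Jaegermann and Wagner proved that if $X$ is asymptotic $\ell_1$
and does not contain $\ell_1$, then these constants equal $1$ below some
power of $\omega$ and decay geometrically from there on. We give a short,
self-contained proof. It uses one renorming, given by a geometric series,
and needs neither bimonotone bases nor Rosenthal's theorem.
\end{abstract}

\section{Introduction}

Tsirelson's space \cite{Ts}, \cite{FJ} resembles $\ell_1$ on every short
sequence of blocks lying far along its basis, and yet contains no copy of
$\ell_1$. To measure how far such a resemblance extends in a space $X$,
Odell, Tomczak-Jaegermann and Wagner \cite{OTW} tested it on the Schreier
families $(\cS_\alpha)_{\alpha<\omega_1}$ of Alspach and Argyros
\cite{AA}. Optimizing over block bases and equivalent norms, they obtained
constants $\ddot\delta_\alpha(X)\in[0,1]$.

Their main structure theorem, \cite[Theorem 4.23]{OTW}, says that for an
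asymptotic $\ell_1$ space not containing $\ell_1$ this transfinite
sequence is determined by one ordinal and one number. The ordinal is the
spectral index $\alpha_0$, the first place where the sequence drops below
$1$, and it is a power of $\omega$. The number is
$\theta=\ddot\delta_{\alpha_0}(X)$. The sequence equals $\theta^n$ on
$[\alpha_0\cdot n,\alpha_0\cdot(n+1))$ and vanishes from
$\alpha_0\cdot\omega$ on. We reprove this in full as
Theorem~\ref{main}.

The proof in \cite{OTW}, the only one we know, has two renorming stages.
The first gives $\ddot\delta_{\alpha\cdot n}=(\ddot\delta_\alpha)^n$ by
averaging finitely many norms (see also \cite{AO}). It requires a
bimonotone basis, and so is preceded by a further renorming, based on
Rosenthal's $\ell_1$ theorem, which produces such a basis without
spoiling the constants. The second stage builds a norm that is nearly
optimal for two ordinals at once. We keep the power identity as the
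central step, but remove both the preliminary renorming and the whole
second stage.

\medskip
The paper is arranged as follows.

Section 2 fixes notation.

Section 3 compares the Schreier families with their compositions. The
statements are those of \cite[Proposition 3.2 and Corollary 3.4]{OTW};
they also follow from Causey's calculus of Cantor--Bendixson indices
\cite[Proposition 3.1]{C}. We observe that diagonalization is a least
upper bound for a natural preorder on families. This replaces the nested
choices of subsequences and the index computations by one short induction.

Section 4 contains the proof of the theorem. The renorming
(Proposition~\ref{renorm}) is a variant of \cite[Proposition 4.16]{OTW},
with a geometric series in place of the finite average. The basis constant
then affects only the size of the sum, and not the $\ell_1$ estimate. The
model is the familiar norm $\sum_j t^j\|A^jx\|$, which exhibits the
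spectral radius of an operator $A$ as an infimum of operator norms
(cf.\ \cite{RS}). After this no more geometry is needed: the power
identity and monotonicity force $\ddot\delta_\alpha(X)$ to depend only on
the leading term of the Cantor normal form of $\alpha$. That the spectral
index is countable is a case of Bourgain's index argument \cite{B}, and we
include a direct proof.

\section{Preliminaries}

Throughout, $(X,\|\cdot\|)$ is an infinite-dimensional Banach space with a
fixed basis $(e_i)$, and $\nat=\{1,2,\dots\}$. Ordinals are countable. For
finite $E,F\subseteq\nat$ we write $E<F$ if every element of $E$ is
smaller than every element of $F$, and $n\le F$ if no element of $F$ is
smaller than $n$. Intervals of $\nat$ are finite and nonempty.

The notation $(x_i)\prec(e_i)$ means that $(x_i)$ is a block basis of
$(e_i)$, not necessarily normalized. Its linear span is
$\langle x_i\rangle$. When such a block basis is under discussion,
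supports and restrictions refer to it: for $x=\sum a_ix_i$ we put
$\supp x=\{i:a_i\ne0\}$ and $Ex=\sum_{i\in E}a_ix_i$. The
\emph{projection constant} of $(x_i)$ is the least $K$ such that
$\|Ex\|\le K\|x\|$ for all intervals $E$ and all
$x\in\langle x_i\rangle$. It is finite because $(x_i)$ is basic.

\begin{remark}\label{extend}
A norm $|\cdot|$ on a linear subspace $Y$ of $X$ with
$\|y\|\le|y|\le C\|y\|$ extends to a norm on $X$ with the same bounds. The
standard extension is $x\mapsto\inf\{|y|+C\|x-y\|:y\in Y\}$.
\end{remark}

\section{The Schreier families $\cS_\alpha$}

A set $\{m_1<\dots<m_k\}$ is a \emph{spread} of $\{n_1<\dots<n_k\}$ if
$m_i\ge n_i$ for all $i$. By a \emph{family} we mean a collection of
finite subsets of $\nat$ that contains all singletons and is closed under
taking subsets and spreads. Nonempty sets $E_1<\dots<E_k$ are
\emph{$\cF$-admissible} if $\{\min E_1,\dots,\min E_k\}\in\cF$. For
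families $\cF,\cG,\cF_1,\cF_2,\dots$ put
\begin{align*}
\cF[\cG]&=\{G_1\cup\dots\cup G_k:\ k\ge0,\ G_i\in\cG,\
  (G_i)_1^k\text{ is $\cF$-admissible}\},\\
\cD(\cF_n)&=\{F:\ n\le F\in\cF_n\text{ for some }n\in\nat\}.
\end{align*}
These are again families, since passing to a nonempty subset or a spread
cannot decrease the minimum of a set. Also $\cG\subseteq\cF[\cG]$. As the
minimum of a union is the least of the minima of its pieces, we have
\begin{equation}\label{rules}
(\cF[\cG])[\cH]=\cF[\cG[\cH]],\qquad
\cD(\cF_n)[\cG]=\cD(\cF_n[\cG]).
\end{equation}

\begin{defin}[\cite{AA}]
Let $\cS_0=\{F:|F|\le1\}$, $\cS_1=\{F:|F|\le F\}$ and
$\cS_{\alpha+1}=\cS_1[\cS_\alpha]$. For each limit ordinal $\alpha$ fix
any sequence $\alpha_n\uparrow\alpha$ and let
$\cS_\alpha=\cD(\cS_{\alpha_n})$.
\end{defin}

Note that $\cS_0[\cF]=\cF[\cS_0]=\cF$. Powers are defined by
$[\cF]^0=\cS_0$ and $[\cF]^{j+1}=\cF[[\cF]^j]$. They increase with $j$,
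and $[\cF]^i[[\cF]^j]=[\cF]^{i+j}$ by \eqref{rules}.

\begin{defin}
Write $\cF\lesssim\cG$ if there is a strictly increasing
$m:\nat\to\nat$ such that $m(F)\in\cG$ for all $F\in\cF$. Write
$\cF\sim\cG$ if $\cF\lesssim\cG$ and $\cG\lesssim\cF$.
\end{defin}

The relation $\lesssim$ is transitive and is implied by inclusion.

\begin{prop}\label{schreier}
Let $\alpha,\beta<\omega_1$ and $n\in\nat$.
\begin{description}
\item[a)] If $\alpha\le\beta$ then $\cS_\alpha\lesssim\cS_\beta$.
\item[b)] $\cS_\alpha[\cS_\beta]\sim\cS_{\beta+\alpha}$.
\item[c)] $[\cS_\alpha]^n\sim\cS_{\alpha\cdot n}$.
\end{description}
\end{prop}

All three parts come from two properties of the preorder.

\begin{lemma}\label{order}
\begin{description}
\item[a)] If $\cG\lesssim\cH$ then $\cF[\cG]\lesssim\cF[\cH]$.
\item[b)] $\cD(\cF_n)\lesssim\cG$ if and only if $\cF_n\lesssim\cG$ for
every $n$.
\end{description}
\end{lemma}

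\begin{proof}
a) The same map $m$ works. Indeed, $m(F)$ is a spread of $F$, so $m$
preserves $\cF$-admissibility.

b) The map $i\mapsto i+n$ shows that $\cF_n\lesssim\cD(\cF_n)$, which
gives one implication. Conversely, let $m_n$ witness $\cF_n\lesssim\cG$.
The map $m(i)=\max_{n\le i}m_n(i)$ is strictly increasing. If
$n\le F\in\cF_n$, then $m(F)$ is a spread of $m_n(F)$ and so lies in
$\cG$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{schreier}]
a) This follows by induction on $\beta$, because
$\cS_\gamma\subseteq\cS_{\gamma+1}$ and, for limit $\beta$,
$\cS_{\beta_n}\lesssim\cS_\beta$ by Lemma~\ref{order} b).

b) Fix $\beta$ and use induction on $\alpha$, the case $\alpha=0$ being
trivial. For the successor step, \eqref{rules} and Lemma~\ref{order} a)
give
\[
\cS_{\alpha+1}[\cS_\beta]=\cS_1[\cS_\alpha[\cS_\beta]]
\sim\cS_1[\cS_{\beta+\alpha}]=\cS_{\beta+\alpha+1}.
\]
Let $\alpha$ be a limit ordinal. By \eqref{rules}, Lemma~\ref{order} b)
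and the inductive hypothesis, $\cS_\alpha[\cS_\beta]$ is a least upper
bound for $\lesssim$ of the families $\cS_{\beta+\alpha_n}$. Likewise
$\cS_{\beta+\alpha}$ is a least upper bound of the families
$\cS_{\gamma_n}$, where $\gamma_n\uparrow\beta+\alpha$ is its defining
sequence. Both sequences of ordinals increase to $\beta+\alpha$, so by a)
the two sequences of families have the same upper bounds. Hence their
least upper bounds are equivalent.

c) By induction on $n$, using Lemma~\ref{order} a) and part b),
\[
[\cS_\alpha]^{n+1}\sim\cS_\alpha[\cS_{\alpha\cdot n}]
\sim\cS_{\alpha\cdot n+\alpha}.\qedhere
\]
\end{proof}

\section{Asymptotic constants and the spectral index}

\begin{defin}[\cite{OTW}]
Let $\cF$ be a family and $(x_i)\prec(e_i)$. Nonzero vectors
$y_1,\dots,y_r\in\langle x_i\rangle$ are \emph{$\cF$-admissible} if their
supports with respect to $(x_i)$ are. Let $\delta_\cF(x_i)$ be the largest
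$\delta\in[0,1]$ such that
\[
\Bigl\|\sum_{s=1}^r y_s\Bigr\|\ge\delta\sum_{s=1}^r\|y_s\|
\]
for all such vectors. When an equivalent norm $|\cdot|$ is used instead,
we write $\delta_\cF((x_i),|\cdot|)$. Set
\[
\dot\delta_\cF(X)=\sup_{(x_i)\prec(e_i)}\delta_\cF(x_i),\qquad
\ddot\delta_\cF(X)=\sup_{|\cdot|}\ \sup_{(x_i)\prec(e_i)}
\delta_\cF((x_i),|\cdot|),
\]
where $|\cdot|$ runs over the equivalent norms on $X$. The subscript
$\cS_\alpha$ is shortened to $\alpha$. The space $X$ is \emph{asymptotic
$\ell_1$} if $\delta_1(e_i)>0$.
\end{defin}

\begin{lemma}\label{easy}
Let $\cF$ and $\cG$ be families and let $(x_i)\prec(e_i)$.
\begin{description}
\item[a)] $\delta_{\cF[\cG]}(x_i)\ge\delta_\cF(x_i)\,\delta_\cG(x_i)$.
\item[b)] If $\cF\lesssim\cG$ then
$\dot\delta_\cF(X)\ge\dot\delta_\cG(X)$ and
$\ddot\delta_\cF(X)\ge\ddot\delta_\cG(X)$.
\item[c)] If $\|\cdot\|\le|\cdot|\le C\|\cdot\|$ then
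$\delta_\cF(x_i)\ge C^{-1}\delta_\cF((x_i),|\cdot|)$.
\end{description}
\end{lemma}

\begin{proof}
a) An $\cF[\cG]$-admissible sequence splits into consecutive
$\cG$-admissible groups whose sums are $\cF$-admissible.

b) Let $m$ witness $\cF\lesssim\cG$. A sequence that is $\cF$-admissible
with respect to $(x_{m(i)})$ is $\cG$-admissible with respect to $(x_i)$.
So $\delta_\cF(x_{m(i)})\ge\delta_\cG(x_i)$ in every norm.

c) This is immediate from the definition.
\end{proof}

By b) and Proposition~\ref{schreier} a), both $\dot\delta_\alpha(X)$ and
$\ddot\delta_\alpha(X)$ are non-increasing in $\alpha$. We first check
that they eventually vanish. The argument is Bourgain's \cite{B}, as used
in \cite[Proposition 4.5]{OTW}, written without ranks of trees.

\begin{prop}\label{countable}
If $X$ does not contain $\ell_1$, then $\ddot\delta_\alpha(X)=0$ for some
$\alpha<\omega_1$.
\end{prop}

\begin{proof}
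Suppose that no $\ddot\delta_\alpha(X)$ is zero. By Lemma~\ref{easy} c),
no $\dot\delta_\alpha(X)$ is zero either. So for some $c>0$ we have
$\dot\delta_\alpha(X)>2c$ for uncountably many $\alpha$, and hence for all
$\alpha$.

Fix a countable dense subset $U$ of the unit sphere of $X$. Let $\cT$
consist of the finite sequences $(v_i)$ in $U$, including the empty one,
such that $\|\sum a_iv_i\|\ge c\sum|a_i|$ for all scalars $a_i$. Call
$\sigma\in\cT$ \emph{$\alpha$-large} if there is a sequence
$(u_i)_{i\in\nat}$ in $U$ such that the concatenation
$\sigma^\frown(u_i)_{i\in F}$ belongs to $\cT$ for every
$F\in\cS_\alpha$. Passing to a subsequence of $(u_i)$ and using
Proposition~\ref{schreier} a), we see that $\sigma$ is then $\beta$-large
for every $\beta\le\alpha$. Call $\sigma$ \emph{large} if it is
$\alpha$-large for all $\alpha$.

The empty sequence is large. Indeed, given $\alpha$, take a normalized
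$(x_i)\prec(e_i)$ with $\delta_\alpha(x_i)>2c$ and choose $u_i\in U$ with
$\|u_i-x_i\|<c$.

Every large $\sigma$ has a large extension by one term. For if $(u_i)$
shows that $\sigma$ is $(\alpha+1)$-large, then $(u_{i+2})$ shows that
$\sigma^\frown u_2$ is $\alpha$-large, because
$\{2\}\cup(F+2)\in\cS_{\alpha+1}$ for all $F\in\cS_\alpha$. Since $U$ is
countable, the same $u_2$ occurs for uncountably many $\alpha$, and
$\sigma^\frown u_2$ is then large.

We thus obtain an infinite sequence with all its initial segments in
$\cT$. It is equivalent to the unit vector basis of $\ell_1$.
\end{proof}

We come to the renorming.

\begin{prop}\label{renorm}
Let $\cF$ be a family, $(x_i)\prec(e_i)$ and $n\in\nat$. If $t>0$ and
$t^n<\delta_{[\cF]^n}(x_i)$, then $X$ has an equivalent norm $|\cdot|$
with $\delta_\cF((x_i),|\cdot|)\ge t$.
\end{prop}

For a family $\cG$ and $x\in\langle x_i\rangle$ put
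\[
\|x\|_\cG=\sup\Bigl\{\sum_{l=1}^k\|E_lx\|:\
E_1<\dots<E_k\text{ are $\cG$-admissible intervals}\Bigr\}.
\]
This is a norm on $\langle x_i\rangle$, and $\|x\|\le\|x\|_\cG$. We need
one upper and one lower estimate for these norms. The projection constant
$K$ of $(x_i)$ enters only the first.

\begin{lemma}\label{estimates}
\begin{description}
\item[a)] $\delta_\cG(x_i)\,\|x\|_\cG\le K^2\|x\|$ for all
$x\in\langle x_i\rangle$.
\item[b)] If $(y_s)_1^r$ is $\cF$-admissible, then
$\|\sum_sy_s\|_{\cF[\cG]}\ge\sum_s\|y_s\|_\cG$.
\end{description}
\end{lemma}

\begin{proof}
a) Given $\cG$-admissible intervals $(E_l)_1^k$, let
$J_l=[\min E_l,\min E_{l+1})$ for $l<k$ and $J_k=E_k$. Then
$E_l\subseteq J_l$, the union $J$ of the $J_l$ is an interval, and the
nonzero vectors among the $J_lx$ are $\cG$-admissible. Hence
\[
\delta_\cG(x_i)\sum_l\|E_lx\|\le K\delta_\cG(x_i)\sum_l\|J_lx\|
\le K\|Jx\|\le K^2\|x\|.
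\]

b) Let $y=\sum_sy_s$, and for each $s$ take $\cG$-admissible intervals
$(E^s_l)_l$. Intersect them with $[\min\supp y_s,\max\supp y_s]$ and
discard the empty intersections. This preserves both $\cG$-admissibility
and the sum $\sum_l\|E^s_ly_s\|$, and now $E^s_ly=E^s_ly_s$. The first
remaining interval for $y_s$, if there is one, begins at or after
$\min\supp y_s$. So all the intervals together are
$\cF[\cG]$-admissible, and
$\|y\|_{\cF[\cG]}\ge\sum_s\sum_l\|E^s_ly_s\|$. Take the supremum for each
$s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{renorm}]
Write $\delta=\delta_{[\cF]^n}(x_i)$ and $\|x\|_j=\|x\|_{[\cF]^j}$, and
define
\[
|x|=\sum_{j=0}^\infty t^j\|x\|_j,\qquad x\in\langle x_i\rangle.
\]
If $k=\lceil j/n\rceil$ then $[\cF]^j\subseteq[\cF]^{nk}$, so
Lemma~\ref{easy} a) gives
$\delta_{[\cF]^j}(x_i)\ge\delta^k\ge\delta^{1+j/n}$. By
Lemma~\ref{estimates} a),
\[
\|x\|\le|x|\le\frac{K^2}{\delta}\sum_{j=0}^\infty
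\bigl(t\delta^{-1/n}\bigr)^j\,\|x\|,
\]
and the series converges because $t^n<\delta$. Thus $|\cdot|$ is an
equivalent norm on $\langle x_i\rangle$, and it extends to one on $X$ by
Remark~\ref{extend}. If $(y_s)$ is $\cF$-admissible, then
Lemma~\ref{estimates} b) yields
\[
\Bigl|\sum_sy_s\Bigr|
\ge\sum_{j=0}^\infty t^{j+1}\Bigl\|\sum_sy_s\Bigr\|_{j+1}
\ge\sum_{j=0}^\infty t^{j+1}\sum_s\|y_s\|_j
=t\sum_s|y_s|.\qedhere
\]
\end{proof}

This gives the power identity of \cite[Proposition 4.21]{OTW}.

\begin{cor}\label{power}
$\ddot\delta_{\alpha\cdot n}(X)=\ddot\delta_\alpha(X)^n$ for all
$\alpha<\omega_1$ and $n\in\nat$.
\end{cor}

\begin{proof}
By Proposition~\ref{schreier} c) and Lemma~\ref{easy} b), the left side
equals $\ddot\delta_{[\cS_\alpha]^n}(X)$. This is at least
$\ddot\delta_\alpha(X)^n$, by Lemma~\ref{easy} a) applied in each
equivalent norm. Conversely, let $t>0$ satisfy
$t^n<\ddot\delta_{[\cS_\alpha]^n}(X)$. Then the hypothesis of
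Proposition~\ref{renorm} holds with $\cF=\cS_\alpha$ for some block basis
and some equivalent norm on $X$. Hence $t\le\ddot\delta_\alpha(X)$.
\end{proof}

\begin{defin}[\cite{OTW}]
The \emph{spectral index} $I_\Delta(X)$ is the least $\alpha<\omega_1$
with $\ddot\delta_\alpha(X)<1$.
\end{defin}

When $X$ does not contain $\ell_1$, such an $\alpha$ exists by
Proposition~\ref{countable}. It is nonzero, since
$\ddot\delta_0(X)=1$.

\begin{thm}[Odell, Tomczak-Jaegermann and Wagner]\label{main}
Let $X$ be an asymptotic $\ell_1$ space with no subspace isomorphic to
$\ell_1$. Put $\alpha_0=I_\Delta(X)$ and
$\theta=\ddot\delta_{\alpha_0}(X)$. Then
\begin{description}
\item[a)] $\alpha_0=\omega^\xi$ for some $\xi<\omega_1$;
\item[b)] $\ddot\delta_{\alpha_0\cdot n+\beta}(X)=\theta^n$ whenever
$n\in\nat$ and $\beta<\alpha_0$;
\item[c)] $\ddot\delta_\beta(X)=0$ whenever
$\alpha_0\cdot\omega\le\beta<\omega_1$.
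\end{description}
\end{thm}

\begin{proof}
Write $d(\alpha)=\ddot\delta_\alpha(X)$. Let $\rho$ be a power of
$\omega$, let $n\in\nat$ and $\beta<\rho$, and put
$\alpha=\rho\cdot n+\beta$. Since $\beta+\rho=\rho$, for every $k\in\nat$
we have $\alpha\cdot k=\rho\cdot nk+\beta$, and therefore
\[
\rho\cdot nk\le\alpha\cdot k\le\rho\cdot(nk+1).
\]
As $d$ is non-increasing, Corollary~\ref{power} turns this into
\[
d(\rho)^{nk+1}\le d(\alpha)^k\le d(\rho)^{nk}.
\]
Taking $k$-th roots and letting $k\to\infty$, we get
\begin{equation}\label{leading}
d(\rho\cdot n+\beta)=d(\rho)^n,
\end{equation}
also when $d(\rho)=0$.

By the Cantor normal form, $\alpha_0=\rho\cdot n+\beta$ for some such
$\rho$, $n$ and $\beta$. Since $d(\alpha_0)<1$, \eqref{leading} gives
$d(\rho)<1$, and the minimality of $\alpha_0$ forces $\alpha_0=\rho$. This
proves a). Part b) is \eqref{leading} with $\rho=\alpha_0$. Finally, if
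$\beta\ge\alpha_0\cdot\omega$, then
$d(\beta)\le d(\alpha_0\cdot n)=\theta^n$ for every $n$, and c) follows
because $\theta<1$.
\end{proof}

\begin{remark}
The assumption that $X$ is asymptotic $\ell_1$ was not used. The absence
of $\ell_1$ served only to show that $I_\Delta(X)$ exists.
\end{remark}

\begin{remark}
The analogy with the spectral radius can be stated as a formula:
\[
\ddot\delta_\alpha(X)=\lim_{n\to\infty}
\dot\delta_{\alpha\cdot n}(X)^{1/n}.
\]
Indeed, $\dot\delta_{\alpha\cdot n}(X)\le\ddot\delta_\alpha(X)^n$ by
Corollary~\ref{power}. If $0<t<\ddot\delta_\alpha(X)$, choose
$(x_i)\prec(e_i)$ and a norm with $\|\cdot\|\le|\cdot|\le C\|\cdot\|$ and
$\delta_\alpha((x_i),|\cdot|)>t$. Lemma~\ref{easy} and
Proposition~\ref{schreier} c) then give
$\dot\delta_{\alpha\cdot n}(X)\ge t^n/C$ for all $n$. This is a form of
\cite[Proposition 4.15]{OTW} that requires no stabilization of the block
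basis.
\end{remark}

\end{document}
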